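\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\BVi{\BV_\infty}
\def\Li{L_\infty}
\def\g{\mathfrak g}
\newcommand{\abs}[1]{{\lvert#1\rvert}}

\begin{document}

\title[The BV formalism via the multiplication map]{The BV formalism
  for $\Li$-algebras via the multiplication map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Short proofs are given of the two theorems of Bashkirov and Voronov
  relating $\Li$-algebras to commutative $\BVi$-algebras: the
  equivalence with pure $\BVi$-algebras and the adjunction with higher
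  derived brackets. Once the shifted spaces involved are realized as
  spaces of Laurent series, the adjunction becomes restriction of
  maps. It matches the two kinds of morphisms because multiplication is
  a chain map which is injective on primitive elements.
\end{abstract}

\maketitle

\section*{Introduction}

An $\Li$ structure on a graded vector space $\g$ is usually recorded as
a codifferential $D$ on the coalgebra $S(\g[1])$. It can also be
recorded as a differential operator on the algebra $S(\g[-1])$, which
then becomes a commutative homotopy Batalin--Vilkovisky ($\BVi$)
algebra. D.~Bashkirov and A.~A. Voronov \cite{BV} proved two theorems
about this passage. The first identifies the category of $\Li$-algebras
with that of pure $\BVi$-algebras. The second gives a natural bijection
\[
\Hom_{\BVi} (S(\g[-1]), V) \cong \Hom_{\Li} (\g, V[[\hbar]][1])
\]
for every $\BVi$-algebra $(V,\Delta)$, where $V[[\hbar]][1]$ carries the
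higher derived brackets of $\Delta$. Their proof of the bijection
expands the two morphism equations into sums over shuffles and compares
the sums. We prove both theorems without expanding either equation.

The proof rests on two observations. First, since $\hbar$ has degree
two, we may write $\g[1] = \hbar^{-1}\g[-1]$ and identify $V[[\hbar]][2]$
with $W = \hbar^{-1}V[[\hbar]]$. Then $D$ is a restriction of the $\BVi$
operator of $S(\g[-1])$, and the bijection above is restriction of
maps. Second, multiplication $m: S(W) \to V((\hbar))$ carries the
codifferential $Q$ of the derived brackets to $\Delta$. For a coalgebra
morphism $F: S(\g[1]) \to S(W)$, we therefore have
\[
m\,(QF - FD) = \Delta\,(mF) - (mF)\,D .
\]
The $\Li$-morphism equation is $QF-FD=0$, and the $\BVi$-morphism
equation is the vanishing of the right-hand side. They are equivalent,
because the first nonzero values of $QF-FD$ would be primitive, and $m$
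is injective on primitive elements. The same reason gives the higher
Jacobi identities.

The brackets go back to J.-L. Koszul \cite{Kos}, and their Jacobi
identities to K.~Bering, P.~H. Damgaard and J.~Alfaro \cite{BDA}; see
also \cite{Kra,TV}. The literature offers two shorter routes to the
bijection than that of \cite{BV}. One uses the discovery of M.~Markl and
A.~A. Voronov \cite{MV} that the exponential of a map is an exponential
for the convolution product. Combined with the expansion of
$e^{-S}\Delta e^{S}$ in derived brackets, this turns morphism equations
into Maurer--Cartan equations, see \cite{BL,MV,AV}. The other route,
which is the closest to ours, uses the coalgebra automorphism $E$ of a
symmetric coalgebra whose components are the iterated products.
Conjugation by $E$ produces the Koszul brackets from a differential
(Markl \cite{Mar}) and the cumulants from a linear map
(G.~C. Drummond-Cole, J.-S. Park and J.~Terilla \cite{DPT}).
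R.~Bandiera \cite{Ban} and Park \cite{Park} defined $\BVi$-morphisms by
divisibility of cumulants by powers of $\hbar$, and Bandiera compared
them with the morphisms used here.

Our simplification is to keep only the projection $m$ of $E$. This
removes the need to invert $E$ and to identify the conjugated
differential with the derived brackets. No convolution algebra or
Maurer--Cartan equation is needed either, and no maps have to be
rescaled. What replaces all this is Lemma~\ref{detect}, the usual
induction showing that a coderivation is determined by its projection to
the cogenerators, applied to $m$ instead of the projection. The
statements we prove are known; the contribution is the argument. It uses
nothing from the papers above, and assumes only the standard description
of morphisms and coderivations of symmetric coalgebras.

Section~\ref{bv} fixes the setting. Sections~\ref{l-to-bv}
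and~\ref{bv-to-l} pass between the two kinds of algebras. The
equivalence of categories is proved in Section~\ref{functor}, and the
adjunction, including its naturality in both variables, in
Section~\ref{adjunction}.

\subsection*{Conventions and notation}

The ground field $k$ has characteristic zero. Vector spaces are graded,
with $V[n]^p = V^{n+p}$, and algebras are unital and graded commutative.
Tensor and symmetric powers are taken over $k$. The variable $\hbar$ has
degree $2$, the space $V[[\hbar]]$ is formed degree by degree, and
$V((\hbar)) = V[[\hbar]][\hbar^{-1}]$. A linear or multilinear map from
$V$ to $V'[[\hbar]]$ extends $\hbar$-linearly and continuously to a map
from $V((\hbar))$ to $V'((\hbar))$, denoted by the same letter. Given
homogeneous $x_1, \dots, x_n$ and $I \subset \{1,\dots,n\}$, we write
$x_I$ for the ordered product of the $x_i$, $i \in I$, and $I^c$ for the
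complement of $I$. The symbol $\pm$ is the Koszul sign of the
rearrangement of the $x_i$ in the term it precedes.

\section{Homotopy BV algebras and Laurent series}
\label{bv}

For an operator $P$ on an algebra $V$ and $a \in V$, let $[P,a]$ be the
graded commutator of $P$ with multiplication by $a$. The operator $P$
has \emph{order $\le n$} if $[\dots[P,a_0],\dots,a_n]=0$ for all
$a_0,\dots,a_n \in V$.

\begin{df}[\cite{Kra,BV}]
  A \emph{$\BVi$-algebra} is an algebra $V$ with a degree-one map
  \[
  \Delta = \sum_{n \ge 1} \hbar^{n-1}\Delta_n : V \to V[[\hbar]]
  \]
  such that $\Delta^2=0$, $\Delta(1)=0$, and $\Delta_n$ has order
  $\le n$. It is \emph{free} if $V = S(U)$ as an algebra, for a
  specified space $U$. It is \emph{pure} if in addition
  $\Delta_n(S^{<n}(U))=0$ and $\Delta_n(S^n(U)) \subset U$ for all $n$.
\end{df}

Throughout the paper, we attach to an algebra $V$ and to a space of
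generators $U$ the subspaces
\[
W := \hbar^{-1}V[[\hbar]] \subset V((\hbar)), \qquad
X := \hbar^{-1}U \subset S(U)((\hbar)).
\]
Likewise $W'$ and $X'$ are attached to $V'$ and $U'$. Multiplication by
$\hbar$ identifies $W$ with $V[[\hbar]][2]$ and $X$ with $U[2]$. We
regard $S(X)$ as the subalgebra $\bigoplus_n \hbar^{-n}S^n(U)$ of
$S(U)((\hbar))$. A continuous $\hbar$-linear map on $S(U)((\hbar))$ is
determined by its restriction to $S(X)$.

\section{From $\Li$-algebras to $\BVi$-algebras}
\label{l-to-bv}

For any graded vector space $Y$, give $S(Y)$ the comultiplication
$\delta(y_1 \cdots y_n) = \sum_I \pm\, y_I \otimes y_{I^c}$, and let
$p: S(Y) \to Y$ be the projection. The space of primitive elements is
$Y$, since $\delta$ followed by the product acts on $S^n(Y)$ as $2^n$.
Recall \cite{LM} that $D \mapsto l = pD$ is a bijection from
coderivations of $S(Y)$ with $D(1)=0$ to linear maps $l: S(Y) \to Y$
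with $l(1)=0$. Its inverse is given by
\begin{equation}
\label{coder}
D(y_1 \cdots y_n) = \sum_{I \ne \emptyset} \pm\, l(y_I)\, y_{I^c}.
\end{equation}
An \emph{$\Li$ structure} on $\g$ is a degree-one coderivation $D$ of
$S(\g[1])$ with $D(1)=0$ and $D^2=0$.

Given one, put $U = \g[-1]$, so that $X = \g[1]$. Define
$\lambda: S(U) \to U$ by
$\lambda(u_1 \cdots u_n) = \hbar\, l(\hbar^{-n} u_1 \cdots u_n)$, and set
\begin{equation}
\label{CE}
\Delta_n(u_1 \cdots u_r) := \sum_{\abs{I}=n} \pm\, \lambda(u_I)\, u_{I^c},
\qquad \Delta := \sum_{n \ge 1} \hbar^{n-1}\Delta_n .
\end{equation}

\begin{thm}[Braun--Lazarev \cite{BL}]
\label{BL}
The operator $\Delta$ makes $S(\g[-1])$ a pure $\BVi$-algebra, and
$\Delta|_{S(X)} = D$.
\end{thm}

\begin{proof}
  On $\hbar^{-r}u_1 \cdots u_r$, formula \eqref{CE} for $\Delta$ is
  formula \eqref{coder} for $D$. Thus $\Delta|_{S(X)} = D$, and so
  $\Delta$ has degree one, kills $1$, and squares to zero. In a
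  homogeneous basis of $U$, the operator $\Delta_n$ is the locally
  finite sum
  $\sum_{\abs{\alpha}=n} \pm \lambda(u^\alpha)\,\partial^\alpha/\alpha!$,
  which has order $\le n$. Purity is visible in \eqref{CE}.
\end{proof}

\section{From $\BVi$-algebras to $\Li$-algebras}
\label{bv-to-l}

Let $(V,\Delta)$ be a $\BVi$-algebra. Its \emph{higher derived brackets}
are the degree-one operations
\[
l^\hbar_n(a_1,\dots,a_n) := [\dots[\Delta,a_1],\dots,a_n](1), \qquad n \ge 1,
\]
on $V((\hbar))$. They are graded symmetric, because multiplication
operators commute.

Call a graded subspace $Y \subset V((\hbar))$ \emph{stable} if it is
closed under all these brackets. The brackets then define a coderivation
$Q$ of $S(Y)$ by \eqref{coder}. Let
\[
m: S(Y) \to V((\hbar))
\]
be the \emph{multiplication map}, that is, the algebra morphism
extending the inclusion of $Y$. We need two facts about it. The first is
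a classical expansion, see \cite{Kos,BV}.

\begin{lm}
\label{chain}
$mQ = \Delta m$.
\end{lm}

\begin{proof}
  For a homogeneous operator $P$, let $P_I$ be its iterated commutator
  with the $a_i$, $i \in I$, taken in order. Then
  \[
  P(a_1 \cdots a_n) = \sum_I \pm\, P_I(1)\, a_{I^c}.
  \]
  This follows by induction on $n$ from
  $P(a_1 b) = [P,a_1](b) + (-1)^{\abs{P}\abs{a_1}} a_1 P(b)$, whose two
  terms give the subsets with $1 \in I$ and $1 \notin I$. Take
  $P=\Delta$. The term $I = \emptyset$ vanishes, and the rest is the
  image of \eqref{coder} under $m$.
\end{proof}

We call a coalgebra morphism $F: S(Z) \to S(Y)$ \emph{pointed} if
$F(1)=1$. For such an $F$, an \emph{$F$-coderivation} is a homogeneous
map $R: S(Z) \to S(Y)$ with $R(1)=0$ and
$\delta R = (R \otimes F + F \otimes R)\,\delta$.

\begin{lm}
\label{detect}
If $R$ is an $F$-coderivation and $mR=0$, then $R=0$.
\end{lm}

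\begin{proof}
  Suppose that $R$ vanishes on $S^{<n}(Z)$, where $n \ge 1$, and let
  $z \in S^n(Z)$. Then $\delta Rz = Rz \otimes 1 + 1 \otimes Rz$, so
  $Rz \in Y$. Hence $Rz = mRz = 0$.
\end{proof}

\begin{thm}[cf.\ \cite{BDA,TV}]
\label{jacobi}
For every stable subspace $Y$, the coderivation $Q$ is an $\Li$
structure on $Y[-1]$.
\end{thm}

\begin{proof}
  As $Q$ is odd, $Q^2$ is an $\id$-coderivation, and
  $mQ^2 = \Delta^2 m = 0$.
\end{proof}

The operators $\Delta_j$ with $j<n$ do not contribute to $l^\hbar_n$,
because of their order. Therefore the \emph{modified brackets}
$L_n := \hbar^{1-n}l^\hbar_n$ preserve $V[[\hbar]]$. Since
\[
l_n^\hbar(\hbar^{-1}a_1,\dots,\hbar^{-1}a_n) = \hbar^{-1}L_n(a_1,\dots,a_n),
\]
the subspace $W$ is stable, and its brackets are the $L_n$ under the
identification $W = V[[\hbar]][2]$. Thus \emph{$(S(W),Q)$ is the
  $\Li$-algebra $V[[\hbar]][1]$ with the brackets $L_n$}. Reduction
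modulo $\hbar$ gives $\Li$ brackets $l_n$ on $V[1]$.

\begin{thm}[\cite{BV}]
\label{pure}
If $(S(U),\Delta)$ is pure, the brackets $l_n$ restrict to an $\Li$
structure on $U[1]$. This construction and that of Theorem~$\ref{BL}$
are inverse to each other.
\end{thm}

\begin{proof}
  Let $u_1,\dots,u_n \in U$ and consider
  $[\dots[\Delta_j,u_1],\dots,u_n](1)$. It vanishes for $j<n$ by the
  order condition. By purity, it vanishes for $j>n$ and equals
  $\Delta_n(u_1 \cdots u_n) \in U$ for $j=n$. So $X$ is stable, and its
  brackets are the $l_n$. For $Y=X$ the map $m$ is the inclusion of
  $S(X)$, so Lemma~\ref{chain} reads $Q = \Delta|_{S(X)}$. By
  Theorem~\ref{BL}, the operator built from $Q$ has the same restriction
  to $S(X)$ as $\Delta$, and hence equals $\Delta$. If $\Delta$ was
  built from $D$, then $Q = \Delta|_{S(X)} = D$.
\end{proof}

\section{Functoriality and equivalence}
\label{functor}

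An \emph{$\Li$-morphism} $\g \to \g'$ is a pointed coalgebra morphism
$S(\g[1]) \to S(\g'[1])$ commuting with the codifferentials.

Let $A$ be an algebra and $f: S(Z) \to A$ a degree-zero linear map with
$f(1)=0$. Its \emph{exponential} is defined by $\exp(f)(1)=1$ and
\begin{equation}
\label{exp}
\exp(f)(z_1 \cdots z_n) := \sum_{\pi} \pm \prod_{B \in \pi} f(z_B),
\end{equation}
where $\pi$ runs over the unordered partitions of $\{1,\dots,n\}$ into
nonempty blocks. The right-hand side is $f(z_1 \cdots z_n)$ plus terms
involving shorter monomials. Hence every degree-zero map taking $1$ to
$1$ is the exponential of a unique $f$.

The coalgebra $S(Y)$ is cofree \cite[Appendix~B]{Qui}: the assignment
$F \mapsto f = pF$ is a bijection from pointed coalgebra morphisms
$S(Z) \to S(Y)$ to degree-zero maps $f: S(Z) \to Y$ with $f(1)=0$, and
$F$ is given by \eqref{exp} in the algebra $S(Y)$. If
$Y \subset V((\hbar))$, applying the algebra morphism $m$ gives
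\begin{equation}
\label{mF}
mF = \exp(pF): S(Z) \to V((\hbar)).
\end{equation}
In particular, $mF$ determines $F$.

\begin{df}[Cieliebak--Latschev \cite{CL}, see \cite{BV}]
\label{mor}
A \emph{$\BVi$-morphism} from a free $\BVi$-algebra $(S(U),\Delta)$ to a
$\BVi$-algebra $(V',\Delta')$ is a degree-zero map
$\varphi: S(U) \to V'[[\hbar]]$ such that
\begin{enumerate}
\item $\varphi(1)=0$;
\item $\exp(\varphi)\,\Delta = \Delta' \exp(\varphi)$;
\item $\varphi(S^n(U)) \subset \hbar^{n-1}V'[[\hbar]]$ for all $n \ge 1$.
\end{enumerate}
If $V' = S(U')$ and $\varphi(S^n(U)) \subset \hbar^{n-1}U'$ for all
$n \ge 1$, the map $\varphi$ is called \emph{pure}. The \emph{composite}
$\psi \diamond \varphi$ is the map determined by
$\exp(\psi \diamond \varphi) = \exp(\psi)\exp(\varphi)$.
\end{df}

In terms of the expansion $\varphi = \sum_n \hbar^{n-1}\varphi_n$ used
in \cite{BV}, condition (3) says that $\varphi_n$ kills $S^{>n}(U)$.

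\begin{lm}
\label{dict}
The formula $pF = \varphi|_{S(X)}$ defines a bijection between
degree-zero maps $\varphi: S(U) \to V'[[\hbar]]$ satisfying $(1)$ and
$(3)$ and pointed coalgebra morphisms $F: S(X) \to S(W')$. Under it,
\begin{equation}
\label{corr}
\exp(\varphi)|_{S(X)} = mF.
\end{equation}
When $V'=S(U')$, the map $\varphi$ is pure if and only if $F$ takes
values in $S(X')$.
\end{lm}

\begin{proof}
  Since $S^n(X) = \hbar^{-n}S^n(U)$, condition (3) says that
  $\varphi(S^n(X)) \subset W'$, and purity says that
  $\varphi(S^n(X)) \subset X'$. Now use cofreeness. Equation
  \eqref{corr} follows from \eqref{mF}, because \eqref{exp} is
  $\hbar$-linear in each $z_i$.
\end{proof}

\begin{thm}[Bashkirov--Voronov]
\label{equiv}
Free $\BVi$-algebras and pure $\BVi$-morphisms form a category. The
assignment $\g \mapsto S(\g[-1])$ is an equivalence from the category of
$\Li$-algebras to its full subcategory of pure $\BVi$-algebras, with
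inverse $S(U) \mapsto U[1]$.
\end{thm}

\begin{proof}
  On $S(X')$ the map $m$ is the inclusion into $S(U')((\hbar))$. So, by
  Lemma~\ref{dict}, the exponentials of pure maps satisfying (1) are
  exactly the continuous $\hbar$-linear extensions of pointed coalgebra
  morphisms $F: S(X) \to S(X')$. These include the identities and are
  closed under composition, and the same is true of maps commuting with
  the $\BVi$ operators. This gives the category, with $\diamond$
  corresponding to composition of the maps $F$.

  For $S(\g[-1])$ and $S(\g'[-1])$, the $\BVi$ operators restrict to $D$
  and $D'$, so condition (2) reads $FD = D'F$. We thus have a fully
  faithful functor, and Theorem~\ref{pure} provides its inverse on
  objects.
\end{proof}

\section{The adjunction}
\label{adjunction}

The following criterion is the heart of the adjunction.

\begin{prop}
\label{crit}
Let $(\g,D)$ be an $\Li$-algebra and $(V,\Delta)$ a $\BVi$-algebra. A
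pointed coalgebra morphism $F: S(\g[1]) \to S(W)$ is an $\Li$-morphism
$\g \to V[[\hbar]][1]$ if and only if $\Delta\,(mF) = (mF)\,D$.
\end{prop}

\begin{proof}
  The map $R = QF-FD$ is an $F$-coderivation, and
  $mR = \Delta\,(mF) - (mF)\,D$ by Lemma~\ref{chain}. Apply
  Lemma~\ref{detect}.
\end{proof}

To speak of naturality in $V$, we must let $\BVi$-morphisms act on the
$\Li$-algebras $V[[\hbar]][1]$. The next lemma is known, see \cite{Ban}
and compare the composition results in \cite{CFL,MV}. The sum in its
proof is the Leonov--Shiryaev formula for cumulants of products
\cite{LS}. We write $m'$ for the multiplication map of $V'$.

\begin{lm}
\label{push}
For every $\BVi$-morphism $\psi: V = S(U) \to V'$, there is a unique
$\Li$-morphism $\Psi: V[[\hbar]][1] \to V'[[\hbar]][1]$ such that
$m'\Psi = \exp(\psi)\,m$. Its components are $k[[\hbar]]$-multilinear.
\end{lm}

\begin{proof}
  Let $a_1,\dots,a_n$, $n \ge 1$, be products, possibly empty, of
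  homogeneous elements of $U$, and list all their factors as
  $u_1,\dots,u_r$. A partition $\pi$ of $\{1,\dots,r\}$ generates an
  equivalence relation $\bar\pi$ on $\{1,\dots,n\}$, in which $i \sim j$
  whenever some block of $\pi$ indexes factors of both $a_i$ and $a_j$.
  Set
  \[
  \kappa_n(a_1,\dots,a_n) :=
  \sum_{\pi:\ \bar\pi \text{ has one class}} \pm \prod_{B \in \pi} \psi(u_B).
  \]
  This is linear in each factor, and graded symmetric both in the
  factors of each $a_i$ and in the $a_i$. So it defines a symmetric
  multilinear map on $V$, which we extend to $V((\hbar))$.

  A block $B$ reduces the number of classes by at most $\abs{B}-1$.
  Hence $\sum_{B \in \pi} (\abs{B}-1) \ge n-1$ in every term. By
  condition (3), $\kappa_n(a_1,\dots,a_n) \in \hbar^{n-1}V'[[\hbar]]$.
  Thus the $\kappa_n$ assemble into a map $\kappa: S(W) \to W'$
  vanishing on $S^0(W)$. Let $\Psi$ be the pointed coalgebra morphism
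  with $p\Psi=\kappa$.

  Grouping the terms of $\exp(\psi)(u_1 \cdots u_r)$ according to
  $\bar\pi$ gives $\exp(\psi)\,m = \exp(\kappa) = m'\Psi$. This is a
  chain map by Lemma~\ref{chain} and condition (2), so $\Psi$ is an
  $\Li$-morphism by Proposition~\ref{crit}. Uniqueness follows from
  \eqref{mF}.
\end{proof}

The equation $m'\Psi = \exp(\psi)\,m$ also characterizes the morphism
that \cite{BV} assigns to $\psi$.

\begin{thm}[Bashkirov--Voronov]
\label{adj}
For an $\Li$-algebra $\g$ and a $\BVi$-algebra $V$, restriction from
$S(\g[-1])((\hbar))$ to $S(\g[1])$ gives a bijection
\[
\Hom_{\BVi} (S(\g[-1]), V) \cong \Hom_{\Li} (\g, V[[\hbar]][1]),
\]
where $V[[\hbar]][1]$ has the brackets $L_n$. It is natural with respect
to all $\Li$-morphisms $\g_0 \to \g$ and all $\BVi$-morphisms
$V \to V'$.
\end{thm}

\begin{proof}
  Let $\varphi$ and $F$ correspond as in Lemma~\ref{dict}. By
  \eqref{corr} and Theorem~\ref{BL}, condition (2) for $\varphi$,
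  restricted to $S(\g[1])$, is the equation $(mF)\,D = \Delta\,(mF)$. By
  Proposition~\ref{crit}, it holds exactly when $F$ is an
  $\Li$-morphism. This proves the bijection.

  Let $G: \g_0 \to \g$ be an $\Li$-morphism and $\gamma$ the
  corresponding pure $\BVi$-morphism. Then $\exp(\varphi)\exp(\gamma)$
  restricts to $mFG$ on $S(\g_0[1])$, so $\varphi \diamond \gamma$
  corresponds to $FG$. Let $\psi: V \to V'$ be a $\BVi$-morphism, which
  presupposes that $V$ is free. Then
  \begin{equation}
  \label{nat}
  \exp(\psi)\exp(\varphi)|_{S(X)} = \exp(\psi)\,mF = m'\,\Psi F,
  \end{equation}
  so $\psi \diamond \varphi$ corresponds to $\Psi F$.
\end{proof}

\begin{rem}
  With the shifts written in place of the factors $\hbar^{-1}$, the
  $n$th component of $F$ is $\hbar^{1-n}\varphi|_{S^n(\g[-1])}$, so this
  is the bijection of \cite{BV}. There $F$ is written as a map to
  $S(V[2])[[\hbar]]$ instead of $S(W)$. In both descriptions an
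  $\Li$-morphism amounts to the same components
  $S^n(\g[1]) \to V[[\hbar]][2]$, subject to the same equations.
\end{rem}

\begin{coro}
\label{cor}
Free $\BVi$-algebras and all $\BVi$-morphisms form a category. As a
functor to this category, $\g \mapsto S(\g[-1])$ is left adjoint to
$V \mapsto V[[\hbar]][1]$.
\end{coro}

\begin{proof}
  Equation \eqref{nat} does not use purity of the source of $\varphi$.
  Together with Lemma~\ref{dict}, it shows that $\psi \diamond \varphi$
  always satisfies (1) and (3), while (2) is clear. The uniqueness in
  Lemma~\ref{push} makes $\psi \mapsto \Psi$ a functor. Now apply
  Theorem~\ref{adj}.
\end{proof}

\begin{rem}
  The corresponding corollary in \cite{BV} is worded with pure morphisms
  on the $\BVi$ side. All morphisms have to be allowed there. Indeed,
  take $U=k$ in degree zero and $V = S(0) = k$, with zero operators. The
  only pure morphism $S(U) \to V$ is $\varphi=0$. But every linear map
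  $U \to k$, extended by zero, is a $\BVi$-morphism, and so gives an
  $\Li$-morphism $U[1] \to V[[\hbar]][1]$.
\end{rem}

\begin{rem}
  The proof also covers the variant, noted in \cite{BV}, in which
  $\g[[\hbar]]$ is an $\Li$-algebra over $k[[\hbar]]$. Replace $X$ by
  $\widehat X = \hbar^{-1}U[[\hbar]]$, and the inclusion of $S(X)$ by
  the multiplication map $\mu: S(\widehat X) \to S(U)((\hbar))$. The
  operator $\Delta_\g$ given by \eqref{CE} satisfies
  $\Delta_\g \mu = \mu D$. The formula $pF = \varphi\mu$ matches maps
  $\varphi$ satisfying (1) and (3) with pointed morphisms $F$ whose
  components are $k[[\hbar]]$-multilinear, and $mF = \exp(\varphi)\mu$.
  As the image of $\mu$ contains $S(X)$, Proposition~\ref{crit} again
  identifies condition (2) with $QF=FD$.
\end{rem}

\begin{thebibliography}{BDA96}

\bibitem[Ban20]{Ban}
R.~Bandiera, \emph{Cumulants, Koszul brackets and homological
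  perturbation theory for commutative $BV_\infty$ and $IBL_\infty$
  algebras}, arXiv:2012.14812.

\bibitem[BV17]{BV}
D.~Bashkirov and A.~A. Voronov, \emph{The BV formalism for
  $L_\infty$-algebras}, J. Homotopy Relat. Struct. \textbf{12} (2017),
305--327; arXiv:1410.6432, version dated January 31, 2016.

\bibitem[BDA96]{BDA}
K.~Bering, P.~H. Damgaard, and J.~Alfaro, \emph{Algebra of higher
  antibrackets}, Nuclear Phys. B \textbf{478} (1996), 459--503.

\bibitem[BL13]{BL}
C.~Braun and A.~Lazarev, \emph{Homotopy BV algebras in Poisson
  geometry}, arXiv:1304.6373.

\bibitem[CFL20]{CFL}
K.~Cieliebak, K.~Fukaya, and J.~Latschev, \emph{Homological algebra
  related to surfaces with boundary}, Quantum Topol. \textbf{11} (2020),
691--837.

\bibitem[CL09]{CL}
K.~Cieliebak and J.~Latschev, \emph{The role of string topology in
  symplectic field theory}, New perspectives and challenges in
symplectic field theory, CRM Proc. Lecture Notes, vol.~49, Amer. Math.
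Soc., 2009, pp.~113--146.

\bibitem[DPT13]{DPT}
G.~C. Drummond-Cole, J.-S. Park, and J.~Terilla, \emph{Homotopy
  probability theory II}, arXiv:1302.5325.

\bibitem[Kos85]{Kos}
J.-L. Koszul, \emph{Crochet de Schouten--Nijenhuis et cohomologie},
Ast\'erisque, hors s\'erie (1985), 257--271.

\bibitem[Kra00]{Kra}
O.~Kravchenko, \emph{Deformations of Batalin--Vilkovisky algebras},
Banach Center Publ. \textbf{51} (2000), 131--139.

\bibitem[LM95]{LM}
T.~Lada and M.~Markl, \emph{Strongly homotopy Lie algebras}, Comm.
Algebra \textbf{23} (1995), 2147--2161.

\bibitem[LS59]{LS}
V.~P. Leonov and A.~N. Shiryaev, \emph{On a method of calculation of
  semi-invariants}, Theory Probab. Appl. \textbf{4} (1959), 319--329.

\bibitem[Mar13]{Mar}
M.~Markl, \emph{On the origin of higher braces and higher-order
  derivations}, arXiv:1309.7744.

\bibitem[MV15]{MV}
M.~Markl and A.~A. Voronov, \emph{The MV formalism for
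  $\mathrm{IBL}_\infty$- and $\mathrm{BV}_\infty$-algebras},
arXiv:1511.01591.

\bibitem[Par18]{Park}
J.-S. Park, \emph{Homotopical computations in quantum fields theory},
arXiv:1810.09100.

\bibitem[Qui69]{Qui}
D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2)
\textbf{90} (1969), 205--295.

\bibitem[Vor18]{AV}
A.~A. Voronov, \emph{Quantizing deformation theory II},
arXiv:1806.11197.

\bibitem[Vor05]{TV}
Th.~Voronov, \emph{Higher derived brackets and homotopy algebras}, J.
Pure Appl. Algebra \textbf{202} (2005), 133--153.

\end{thebibliography}

\end{document}
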